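\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ThmIntro}{Theorem}
\newtheorem{CorIntro}[ThmIntro]{Corollary}
\newtheorem{DefnIntro}[ThmIntro]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\HFD}{\mathcal{H}_{\mathrm{fd}}}
\newcommand{\HT}{\mathcal{H}_{\mathrm{t}}}
\newcommand{\WAPT}{\mathcal{WAP}_{\mathrm{t}}}
\newcommand{\WAPAP}{\mathcal{WAP}_{\mathrm{ap}}}
\newcommand{\WAPFD}{\mathcal{WAP}_{\mathrm{fd}}}

\begin{document}

\title[Controlled F\o lner sequences and reduced cohomology]{Controlled F\o lner sequences and the vanishing of reduced 1-cohomology}
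\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornulier and Tessera showed that, for a class of solvable locally compact groups, the reduced 1-cohomology of weakly almost periodic Banach representations comes from finite-dimensional representations. We prove this for every compactly generated group with a controlled F\o lner sequence, with no algebraic assumption. A second criterion, for extensions with torsion kernel, determines the fields over which all finitely generated amenable linear groups have this property, or its Hilbert version, Shalom's Property $\HFD$. As applications, we show that the lamplighter groups over $\Z^2$ have Property $\HFD$ but fail its Banach version, and we give an amenable group with Property $\HFD$ and nontrivial Poisson boundary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

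Let $G$ be a locally compact group. By a $G$-module we mean a Banach space $V$ with a strongly continuous linear action of $G$; submodules are closed. A cocycle is a continuous map $b:G\to V$ with $b(gh)=b(g)+gb(h)$. It is an \emph{almost coboundary} if it is a limit of coboundaries $g\mapsto v-gv$, uniformly on compact sets. Cocycles modulo almost coboundaries form the space $\overline{H^1}(G,V)$.

A module is \emph{weakly almost periodic} (WAP) if its orbits are relatively weakly compact. Uniformly bounded representations on reflexive spaces are examples. We write $V^G$ for the fixed vectors and $V^{\ap}$ for the vectors whose orbit is relatively compact in norm. Following Cornulier and Tessera \cite{CT}, say that $G$ has
\begin{itemize}
\item Property $\WAPT$ if $\overline{H^1}(G,V)=0$ whenever $V$ is WAP and $V^G=0$;
\item Property $\WAPAP$ if $\overline{H^1}(G,V)=0$ whenever $V$ is WAP and $V^{\ap}=0$;
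\item Property $\WAPFD$ if a cocycle in a WAP module is an almost coboundary as soon as it is bounded in every finite-dimensional quotient module.
\end{itemize}
Restricting the first two definitions to unitary modules gives Shalom's Properties $\HT$ and $\HFD$ \cite{Sh}.

The main theorem of \cite{CT} establishes Property $\WAPT$ for a class $\mathfrak C$ of groups $UN$, where $U$ is unipotent over local fields of characteristic zero, $N$ is compact-by-nilpotent, and the elements contracted by $N$ generate a cocompact subgroup of $U$. It rests on a criterion \cite[\S5]{CT} with four hypotheses. One is the existence of a controlled F\o lner sequence. The other three ask for a subgroup that already has the property, along which $G$ can be combed, and which contracts enough elements.

Criteria that are purely geometric are known for restricted coefficients. For unitary modules, Erschler and Zheng \cite{EZ}, building on Ozawa \cite{Oz} and Erschler--Ozawa \cite{EO}, deduced Property $\HFD$ from the existence of controlled F\o lner \emph{pairs}. Erschler and Mitrofanov \cite{EM} applied this to amenable groups of finite Assouad--Nagata dimension. With only a controlled F\o lner \emph{sequence}, vanishing was proved for strongly mixing representations, by Tessera \cite{Te09} on $L^p$-spaces and by Thom \cite{Th} on superreflexive spaces. Gournay \cite{Go} obtained Thom's conclusion for transport amenable groups, which are not treated here. For weakly mixing unitary representations, Chifan and Sinclair \cite{CS} showed that cocycles of amenable groups are weakly sublinear on average.

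\subsection{Main results}

We write CGLC for ``compactly generated locally compact''. Such a group comes with a compact symmetric generating neighbourhood $S$ of $1$, and the word length $|\cdot|$.

\begin{DefnIntro}\label{dcf}
A CGLC group has Property (CF) if there are $C\ge1$, integers $r_n\to\infty$ and Radon probability measures $m_n$ supported in $S^{r_n}$ such that, in total variation norm,
\[\|sm_n-m_n\|\le C/r_n\qquad\text{for all }s\in S.\]
\end{DefnIntro}

When $m_n$ is the normalized Haar measure on a subset of $S^{r_n}$, this is a controlled F\o lner sequence \cite{CTV}. The sequence $(r_n)$ may be arbitrarily sparse. Our main theorem removes the three other hypotheses from the criterion of \cite{CT}.

\begin{ThmIntro}\label{main}
Let $G$ be a CGLC group with Property (CF), and $V$ a WAP $G$-module with $V^{\ap}=0$. Then every cocycle $b:G\to V$ satisfies $\|b(g)\|=o(|g|)$ and is an almost coboundary.

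Consequently $G$ has Property $\WAPFD$. It has Property $\WAPT$ if and only if $H^1(G,E)=0$ for every finite-dimensional orthogonal module $E$ with $E^G=0$.
\end{ThmIntro}

The theorem of \cite{CT} is a special case (Remark \ref{classC}). Controlled F\o lner pairs give Property (CF) \cite[Proposition 4.9]{Te11}, so the criterion of \cite{EZ} now holds for all WAP modules. We do not know whether (CF) is strictly weaker than the existence of such pairs. In the theorem of \cite{Th}, strong mixing is relaxed to weak mixing and superreflexivity is dropped. Since finitely generated amenable groups of finite Assouad--Nagata dimension have Property (CF) \cite{No,EM}, we also get:

\begin{CorIntro}
Finitely generated amenable groups of finite Assouad--Nagata dimension have Property $\WAPFD$.
\end{CorIntro}

The second half of Theorem \ref{main} comes from the following result, which answers the three questions of \cite[\S4.1]{CT}.

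\begin{ThmIntro}\label{apfd}
Let $G$ be any locally compact group and $V$ a module with $V=V^{\ap}$. A cocycle that is bounded in every finite-dimensional quotient of $V$ is an almost coboundary. Hence Properties $\WAPAP$ and $\WAPFD$ are equivalent.
\end{ThmIntro}

\subsection{Extensions with torsion kernel and linear groups}

Let $G$ be finitely generated and let $N$ be a normal torsion subgroup with $G/N$ abelian. For a finite normal subgroup $K$ of $N$, let $K(n)$ be the finite group generated by the $gKg^{-1}$ with $|g|\le n$.

\begin{DefnIntro}
The subgroup $K$ has \emph{degree $\le d$} in $G$ if $\log|K(n)|=O(n^d)$. The pair $(G,N)$ has \emph{degree $\le d$} if, for every normal subgroup $L$ of $G$ with $L\subsetneq N$, the group $N/L$ has a nontrivial finite normal subgroup of degree $\le d$ in $G/L$.
\end{DefnIntro}

\begin{ThmIntro}\label{ext}
If $(G,N)$ has degree $\le1$, then $G$ has Property $\WAPT$. If it has degree $\le2$, then $G$ has Property $\HT$.
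\end{ThmIntro}

\begin{CorIntro}\label{lamp}
Let $G$ be finitely generated, with a normal subgroup $N$ that is a union of finite normal subgroups of $N$.
\begin{enumerate}
\item If $G/N\simeq\Z$, then $G$ has Property $\WAPT$.
\item If $G/N\simeq\Z^2$, then $G$ has Property $\HT$.
\end{enumerate}
For a nontrivial finite group $F$, the group $F\wr\Z^2$ has Property $\HT$ but not Property $\WAPFD$.
\end{CorIntro}

Brieussel and Zheng \cite{BZ} proved (1) for unitary modules, and showed that $(\Z/2\Z)\wr\Z^k$ fails Property $\HFD$ for $k\ge3$. They left the case $k=2$ open, and it is still recorded as unknown in \cite{EM}.

Finitely generated amenable linear groups over number fields have Property $\WAPFD$ by \cite[\S8]{CT}. We can now say exactly to which fields this extends.

\begin{CorIntro}\label{linear}
Let $\K$ be a field and $d$ its transcendence degree over the prime field. Consider all finitely generated amenable subgroups of $\GL_m(\K)$, for all $m$.
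\begin{enumerate}
\item They all have Property $\WAPFD$ if and only if $d=0$, or $\K$ has positive characteristic and $d\le1$.
\item They all have Property $\HFD$ if and only if $d=0$, or $\K$ has positive characteristic and $d\le2$.
\end{enumerate}
\end{CorIntro}

\subsection{A group with nontrivial Poisson boundary}

It is asked in \cite{BZ,EZ} whether an amenable group with Property $\HFD$ can fail the Liouville property. Consider the metabelian group of Baumslag type
\[G_p=R\rtimes\Z^6,\qquad R=\F_p\big[x_i^{\pm1},(1+x_i)^{-1}:i=1,2,3\big],\]
where the generators of $\Z^6$ act by multiplication by the $x_i$ and the $1+x_i$.

\begin{ThmIntro}\label{liou}
For every large enough prime $p$, the group $G_p$ has Property $\HT$, and it carries a symmetric, finitely supported, generating measure with nontrivial Poisson boundary.
\end{ThmIntro}

The assertion about the boundary is known \cite{EF}; the new one is Property $\HT$.

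\section{Preliminaries on Banach modules}

Except for unitary modules, we use real scalars. This loses nothing: if $W$ is a real submodule of finite codimension in a complex module, then $W\cap iW$ is a complex one. A cocycle $b$ defines an affine action $\alpha(g)v=gv+b(g)$. For CGLC groups, $b$ is an almost coboundary if and only if $\inf_v\sup_{s\in S}\|\alpha(s)v-v\|=0$.

A WAP module $V$ is uniformly bounded, so we always choose an invariant norm. We use the following facts from \cite[Theorems 14, 12 and 8]{BRS}.
\begin{itemize}
\item[(A)] Let $L$ be a closed normal subgroup. The closed convex hull of $Lv$ contains a unique $L$-fixed vector $P_Lv$, and $P_L$ is a linear projection of norm $\le1$ onto $V^L$, commuting with $G$.
\item[(B)] There is a module decomposition $V=V^{\ap}\oplus V_0$, where $V_0$ consists of the vectors $v$ such that $0$ lies in the weak closure of $Gv$.
\item[(C)] CGLC nilpotent groups have Property $\WAPT$.
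\end{itemize}

\begin{lem}\label{index}
Let $G_0$ be a normal subgroup of finite index in a finitely generated group $G$. If $G_0$ has Property $\WAPT$ (resp.\ $\HT$), then $G$ has Property $\WAPAP$ (resp.\ $\HFD$).
\end{lem}
\begin{proof}
If $V^{\ap}=0$ then $V^{G_0}=0$, so $\alpha(G_0)$ has a sequence $(v_n)$ of almost fixed points. The averages of the $\alpha(t)v_n$, over a set of coset representatives $t$, are almost fixed by $\alpha(G)$.
\end{proof}

\section{Properties $\WAPAP$ and $\WAPFD$}

\begin{proof}[Proof of Theorem \ref{apfd}]
The strong closure $\Gamma$ of the image of $G$ is a compact group acting continuously on $V$. Let $k$ be a conjugation-invariant function on $\Gamma$ that is a finite sum of coefficients of finite-dimensional representations, and put $T=\int_\Gamma k(\gamma)\gamma\,d\gamma$. Then $T$ commutes with $G$, and the operators $Tg$, $g\in G$, span a finite-dimensional space. By the Peter--Weyl theorem, such functions $k$ are uniformly dense among conjugation-invariant continuous functions. So $T$ can be chosen arbitrarily close to the identity on any given compact subset of $V$. It is therefore enough to show that $Tb$ is a coboundary, where $b$ is the given cocycle.

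The operator $TP_G=\int_\Gamma T\gamma\,d\gamma$ lies in the affine span of the $Tg$, since this span is finite-dimensional. Write $TP_G=\sum_j\lambda_jTg_j$ with $\sum_j\lambda_j=1$, and put $v=\sum_j\lambda_jTb(g_j)$.

Fix $\phi\in V^*$. The submodule $W=\{w:\phi(Tgw)=0\text{ for all }g\}$ has finite codimension. The cocycle $b$ is bounded in $V/W$, which has an invariant Euclidean norm, so there is $w\in V$ with $b(g)-(w-gw)\in W$ for all $g$. Modulo the invariant subspace $TW\subset\ker\phi$ we get
\[v\equiv Tw-TP_Gw,\qquad v-gv\equiv Tw-gTw\equiv Tb(g).\]
As $\phi$ is arbitrary, $Tb(g)=v-gv$.

With (B), this shows that $\WAPAP$ implies $\WAPFD$. Conversely, if $V$ is WAP and $V^{\ap}=0$, then (B) shows that $V$ has no nonzero finite-dimensional quotient. So $\WAPFD$ implies $\WAPAP$.
\end{proof}

\begin{prop}\label{wapt}
A group $G$ with Property $\WAPAP$ has Property $\WAPT$ if and only if $H^1(G,E)=0$ for every finite-dimensional orthogonal module $E$ with $E^G=0$.
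\end{prop}
\begin{proof}
The condition is necessary because the coboundaries in $E$ form a finite-dimensional, hence closed, space. Conversely, let $V$ be WAP with $V^G=0$. By (A), its finite-dimensional quotients have no nonzero fixed vector, so every cocycle is bounded in each of them. Now apply Property $\WAPFD$.
\end{proof}

\section{A geometric criterion for Property $\WAPFD$}

In this section $G$ is CGLC, $V$ is WAP with $V^{\ap}=0$, and $b$ is a cocycle. Replacing $V$ by the closed span of $b(G)$, we may assume that $V$ is separable. Let $\Phi$ be the unit ball of $V^*$, which is compact and metrizable in the weak* topology. We write $\phi g$ for $v\mapsto\phi(gv)$.

Let $Y$ be the weak closure of $G\cdot b(S)$. Since $b(S)$ is compact, for every $\eps>0$ the set $G\cdot b(S)$ lies within distance $\eps$ of a weakly compact set. By Grothendieck's criterion, $Y$ is weakly compact. It is $G$-invariant, and weakly metrizable because $V$ is separable. Put $\|\phi\|_Y=\max_Y|\phi|$ and $\Lambda=\max_S\|b\|$. The identity
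\begin{equation}\label{sum}
b(s_1\cdots s_r)=\sum_{i=1}^rs_1\cdots s_{i-1}b(s_i)
\end{equation}
gives $|\phi(b(g))|\le\|\phi\|_Y|g|$ and $\|b(g)\|\le\Lambda|g|$.

\subsection{Sublinearity on average}

\begin{lem}\label{mix}
For $\phi\in\Phi$ and $\eps>0$, there is a finitely supported probability measure $\nu$ on $G$ such that $\sum_x\nu(x)|\phi(xy)|\le\eps$ for all $y\in Y$.
\end{lem}
\begin{proof}
The set $\{|\psi|:\psi\in\Phi\}$ is weakly compact in $C(Y)$. Indeed, $\Phi$ is sequentially compact, and a bounded, pointwise convergent sequence in $C(Y)$ converges weakly. So the closed convex hull of $\{|\phi x|:x\in G\}$ is weakly compact. By the Ryll-Nardzewski theorem it contains a $G$-invariant function $u$. This function is constant on orbit closures in $Y$. Each of them contains $0$ by (B), and $u(0)=0$. Hence $u=0$.
\end{proof}

The next lemma is a WAP version of the ergodic theorem of \cite{CS}.

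\begin{lem}\label{average}
If $(m_n,r_n)$ is as in Definition \ref{dcf}, then $\int|\phi(b(g))|\,dm_n(g)=o(r_n)$ for every $\phi\in\Phi$.
\end{lem}
\begin{proof}
Take $\nu$ as in Lemma \ref{mix}. For $g\in S^{r_n}$, the identity $b(xg)=b(x)+xb(g)$ and (\ref{sum}) give
\[\sum_x\nu(x)|\phi(b(xg))|\le c_\nu+\eps r_n,\]
with $c_\nu$ depending only on $\nu$. For fixed $x$, the integrals of $|\phi\circ b|$ against $xm_n$ and $m_n$ differ by at most $(C|x|/r_n)\Lambda(r_n+|x|)=O(1)$. Thus $\int|\phi\circ b|\,dm_n\le\eps r_n+O(1)$.
\end{proof}

\subsection{Directions of linear growth}

By subadditivity, $\frac1k\max_{S^k}\|b\|$ converges to its infimum $\beta$. We want to prove that $\beta=0$. Lemma \ref{average} handles finitely many functionals at a time, whereas the functionals witnessing linear growth vary with the scale. The following key lemma confines them near a finite set. An invariant measure plays here the role that uniform convexity plays in \cite{Th}.

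\begin{lem}\label{key}
Suppose that $\beta>0$, and let $\eta>0$. There is a finite set $\Psi\subset\Phi$ such that, for every $\ell\ge1$, some $g\in S^\ell$ and $\phi\in\Phi$ satisfy:
\begin{enumerate}
\item $\phi(b(g))\ge\beta\ell/2$;
\item each of $\phi$ and $\phi g$ is at $\|\cdot\|_Y$-distance at most $\eta$ from $\Psi$.
\end{enumerate}
\end{lem}
\begin{proof}
On the compact space $\Phi\times S^{\N}$, consider the continuous maps
\[\sigma(\phi;s_1,s_2,\dots)=(\phi s_1;s_2,s_3,\dots),\qquad h(\phi;s_1,s_2,\dots)=\phi(b(s_1)).\]
By (\ref{sum}), $h_\ell=\sum_{i<\ell}h\circ\sigma^i$ is given by $\phi(b(s_1\cdots s_\ell))$. For each $k$ there is thus a point $\omega_k$ with $h_k(\omega_k)\ge\beta k$. Let $\PP$ be a weak* cluster point of the measures $\frac1k\sum_{i<k}\delta_{\sigma^i\omega_k}$. It is $\sigma$-invariant and $\int h\,d\PP\ge\beta$. So $\int h_\ell\,d\PP\ge\beta\ell$ for all $\ell$. As $h_\ell\le\Lambda\ell$, we obtain
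\[\PP(h_\ell\ge\beta\ell/2)\ge\beta/(2\Lambda).\]

Since $C(Y)$ is separable, countably many closed $\|\cdot\|_Y$-balls of radius $\eta$ cover $\Phi$. These balls are weak*-closed. So there is a finite union $\Phi_0$ of them, with set of centres $\Psi$, such that $\PP(\phi\notin\Phi_0)<\beta/(4\Lambda)$. By invariance, $\PP(\phi s_1\cdots s_\ell\notin\Phi_0)<\beta/(4\Lambda)$ for every $\ell$. Some point with $h_\ell\ge\beta\ell/2$ avoids both of these events.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We conclude by an overlap argument of Ozawa \cite{Oz}, in the form used in \cite[\S3]{BZ}. Suppose that $\beta>0$. Fix $0<\eta<\beta/(8C)$, take $\Psi$ from Lemma \ref{key}, and put
\[E_n=\{x\in S^{r_n}:|\psi(b(x))|\le\eta r_n\text{ for all }\psi\in\Psi\}.\]
By Lemma \ref{average}, $m_n(E_n)>3/4$ for large $n$. Let $g$ and $\phi$ be given by Lemma \ref{key} for $\ell=\lfloor r_n/C\rfloor$. Then $\|gm_n-m_n\|\le1$, so $m_n(g^{-1}E_n)>1/4$. Hence there is $x\in E_n$ with $gx\in E_n$. Both $|\phi\circ b|$ and $|\phi g\circ b|$ are at most $2\eta r_n$ on $E_n$. Therefore
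\[\frac\beta2\left\lfloor\frac{r_n}C\right\rfloor\le\phi(b(g))=\phi(b(gx))-(\phi g)(b(x))\le4\eta r_n,\]
which is false for large $n$. So $\beta=0$, that is, $b$ is sublinear.

As in \cite{CTV,CT}, the barycentres $v_n=\int b\,dm_n$ now satisfy, for all $s\in S$,
\[\|\alpha(s)v_n-v_n\|=\Big\|\int b\,d(sm_n-m_n)\Big\|\le\frac C{r_n}\max_{S^{r_n+1}}\|b\|\longrightarrow0.\]
Thus $G$ has Property $\WAPAP$. The remaining assertions follow from Theorem \ref{apfd} and Proposition \ref{wapt}.\qed

\begin{rem}\label{classC}
A group $G$ in the class $\mathfrak C$ has a controlled F\o lner sequence \cite[\S6.2]{CT}. A Euclidean isometry whose conjugates accumulate at the identity is trivial. So an isometric action of $G$ on a Euclidean space kills the contracted elements, and factors through a compact-by-nilpotent quotient. It follows from (C) that $H^1(G,E)=0$ when $E^G=0$. Theorem \ref{main} thus gives back Property $\WAPT$ for $G$.
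\end{rem}

\section{Extensions with torsion kernel}

Let $G$ be finitely generated and $N$ a normal subgroup with $Q=G/N$ abelian. We write $\bar g$ for the image of $g$ in $Q$. Let $K$ be a finite normal subgroup of $N$, and $L$ its normal closure in $G$. The group $gKg^{-1}$ depends only on $q=\bar g$; call it $K_q$. For $T\subset Q$, let $K_T$ be generated by the $K_q$, $q\in T$. It is normal in $N$, and finite if $T$ is finite. We abbreviate $P_{K_T}$ to $P_T$; for finite $T$ this is the average over $K_T$. We assume $K\subset S$, and let $B_n$ be the image of $S^n$ in $Q$, so that $K(n)=K_{B_n}$.

\subsection{Degree one}

\begin{lem}\label{diam}
If $K$ has degree $\le1$, then the elements of $K(n)$ have length $O(n)$.
\end{lem}
\begin{proof}
We construct sets $T_n\ni1$, connected in the Cayley graph of $Q$, with $K_{T_n}=K(n)$ and $|T_n|\le1+\log_2|K(n)|$. Start from $T_0=\{1\}$. We have $K(n+1)=K_{B_1T_n}$. Add the points of $B_1T_n$ to $T_n$ one at a time, keeping only those that enlarge the generated group. Each of these at least doubles its order, and is adjacent to $T_n$ because $Q$ is abelian. This gives $T_{n+1}$.

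Choose $s_1,\dots,s_\ell\in S$, with $\ell\le2|T_n|$, such that the images of the $g_i=s_1\cdots s_i$, $0\le i\le\ell$, cover $T_n$. Every element of $K(n)$ has the form $\prod_ig_ik_ig_i^{-1}=k_0s_1k_1\cdots s_\ell k_\ell g_\ell^{-1}$ with $k_i\in K$. Its length is at most $3\ell+1$.
\end{proof}

\begin{prop}\label{deg1}
If $K$ has degree $\le1$, then $\overline{H^1}(G,V)=0$ for every WAP module $V$ with $V^L=0$.
\end{prop}
\begin{proof}
Let $b$ be a cocycle and $D$ the closed absolutely convex hull of $G\cdot b(S)$, which is weakly compact. For finite $T$, let $w_T$ be the average of $b$ over $K_T$. It is fixed by $\alpha(K_T)$. From $b(sk)=b(sks^{-1})+sks^{-1}b(s)$ we get
\[\alpha(s)w_T=w_{\bar sT}+P_{\bar sT}b(s).\]
Using boxes in $Q$, choose probability measures $\theta_n$ on $B_n$ with $\|\bar s\theta_n-\theta_n\|=O(1/n)$ for $s\in S$. Put $v_n=\sum_q\theta_n(q)w_{qB_{2n}}$. Then
\[\alpha(s)v_n-v_n=\sum_q(\bar s\theta_n-\theta_n)(q)\,w_{qB_{2n}}+\sum_q\theta_n(q)P_{\bar sqB_{2n}}b(s).\]
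All the index sets that occur lie between $B_{n-1}$ and $B_{3n+1}$. By Lemma \ref{diam} and (\ref{sum}), the vectors $w_{qB_{2n}}$ lie in $O(n)D$. So both sums stay in a fixed multiple of $D$. Both are also fixed by the linear action of $K(n-1)$; for the first, this is because its coefficients add up to $0$. Every weak cluster point therefore lies in $V^L=0$. Hence $(\alpha(s)v_n-v_n)_{s\in S}$ tends weakly to $0$. By Mazur's theorem, suitable convex combinations of the $v_n$ are almost fixed.
\end{proof}

\subsection{A recurrence criterion}

Let $(X_k)$ be the random walk on $Q$, started at $1$, whose steps are images of uniform elements of $S$. Call $A\subset Q$ \emph{recurrent} if, for every $q$, almost surely $qX_k\in A$ for infinitely many $k$. Call $A$ \emph{separated} if it is nonempty and $K_a\not\subset K_{Q\smallsetminus A}$ for all $a\in A$. Both notions are invariant under translation.

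\begin{prop}\label{crit}
If every separated set is recurrent, then $\overline{H^1}(G,V)=0$ for every unitary module $V$ with $V^L=0$.
\end{prop}
\begin{proof}
Let $\mu$ be the average of the uniform measures on $S$ and on $K$. Every reduced class contains a harmonic cocycle, that is, one with $\sum_g\mu(g)b(g)=0$ (Guichardet; see \cite[\S2]{EO}). We show that such a $b$ vanishes. We may assume that $V$ is separable and nonzero.

\emph{Step 1: disintegration.} The projections $P_q$ commute, and $gP_qg^{-1}=P_{\bar gq}$. Let $\Omega$ be the space of subsets of $Q$, and $\Omega_q=\{A:q\in A\}$. By the spectral theorem, $V=\int_\Omega^\oplus V_A\,d\lambda(A)$, where $\lambda$ is quasi-invariant under translation and $1-P_q$ is multiplication by the indicator of $\Omega_q$. The action has the form
\[(g\xi)(A)=\Big(\frac{d\bar g\lambda}{d\lambda}(A)\Big)^{1/2}U_g(A)\,\xi(\bar g^{-1}A),\]
with $U_g(A)$ unitary. This formula extends it to all measurable sections. Write $|\xi|(A)=\|\xi(A)\|$. Then $|g\xi|=\kappa(\bar g)|\xi|$, where $\kappa$ is the Koopman representation of $Q$ on $L^2(\lambda)$, extended likewise to all measurable functions.

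Almost every $A$ is nonempty, because $V^L=0$. If $T$ is finite and $K_q\subset K_T$, then $P_T\le P_q$, so almost every $A$ disjoint from $T$ misses $q$. Hence almost every $A$ is separated, and therefore recurrent.

\emph{Step 2: $b$ is the coboundary of a measurable section.} For finite $T$, there is a unique $f_T\in\ker P_T$ with $b(k)=f_T-kf_T$ for all $k\in K_T$. By uniqueness, $f_T=(1-P_T)f_{T'}$ when $T\subset T'$. So there is a measurable section $f$ that agrees with $f_T$ on $\bigcup_{q\in T}\Omega_q$, for every $T$. The cocycle $g\mapsto b(g)-(f-gf)$ vanishes on the normal subgroup $L$, so its values are $L$-fixed sections. A section fixed by $K_q$ vanishes on $\Omega_q$. Thus $b(g)=f-gf$ for all $g$.

\emph{Step 3: a subharmonic function.} Harmonicity of $b$ reads
\[\frac1{|S|}\sum_{s\in S}sf=(2-P_1)f=(1+\mathbf 1_{\Omega_1})f.\]
Put $u=|f|$ and $M=\frac1{|S|}\sum_s\kappa(\bar s)$. Taking norms fibrewise, as in Kato's inequality, gives
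\begin{equation}\label{kato}
(1+\mathbf 1_{\Omega_1})u\le Mu.
\end{equation}
In particular $\rho=Mu-u\ge0$. The functions $d_s=\kappa(\bar s)u-u$ satisfy $|d_s|\le|b(s)|$, so they lie in $L^2(\lambda)$, and so does $\rho$. Since $d_{s^{-1}}=-\kappa(\bar s)^{-1}d_s$, there is $C_0$ such that, for all real $\xi\in L^2(\lambda)$,
\[\langle\rho,\xi\rangle=\frac1{2|S|}\sum_s\langle d_s,\xi-\kappa(\bar s)\xi\rangle\le C_0\langle(1-M)\xi,\xi\rangle^{1/2}.\]
Take $\xi=(1-tM)^{-1}\rho$ with $0<t<1$. As $t(1-M)\le1-tM$, we get $\langle\rho,\xi\rangle\le C_0^2/t$. Letting $t\to1$, the function $w=\sum_{k\ge0}M^k\rho$ satisfies $\int\rho w\,d\lambda\le C_0^2$. So $w$ is finite almost everywhere on $\{\rho>0\}$.

\emph{Step 4: restriction to orbits.} For a function $v$ on $\Omega$, put $v_A(q)=(\kappa(q)v)(A)$. Then $(Mv)_A=\mathsf Mv_A$, where $\mathsf M$ is the Markov operator of the walk. Fix a typical $A$. The function $w_A=\sum_k\mathsf M^k\rho_A$ is superharmonic. Either it is zero, or it is finite at some point by Step 3. In both cases it is finite everywhere. Then $u_A+w_A$ is nonnegative and harmonic. For a symmetric, finitely supported, irreducible walk on an abelian group, such functions are constant \cite{CD}. Hence $u_A$ is bounded.

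Finally, (\ref{kato}) gives $(1+\mathbf 1_A)u_A\le\mathsf Mu_A$. By iteration,
\[u_A(q)\le(\sup u_A)\,\mathbf E\big[2^{-\#\{j<k\,:\,qX_j\in A\}}\big],\]
which tends to $0$ because $A$ is recurrent. So $u=0$, and $b=0$.
\end{proof}

\subsection{Degree two}

The following count is adapted from the cautiousness criterion of Erschler and Frisch \cite{EF}.

\begin{lem}\label{deg2}
If $K$ has degree $\le2$, then every separated set is recurrent.
\end{lem}
\begin{proof}
Let $A$ be separated, $a\in A$, and let $c$ be the probability that $aX_j\notin A$ for all $j\ge1$. Let $E_k$ be the event that $aX_k^{-1}X_{k+j}\notin A$ for all $j\ge1$. On $E_k$, the separated set $X_ka^{-1}A$ contains $X_k$ and no later position. So $K_{X_k}$ is not contained in the group generated by the later $K_{X_i}$. Consequently
\[\log_2|K_{\{X_0,\dots,X_t\}}|\ge\#\{k<t:E_k\text{ occurs}\},\]
and the right-hand side is almost surely $ct+o(t)$, by Birkhoff's theorem.

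Fix $\eps>0$. By Donsker's theorem, the probability that $X_0,\dots,X_t$ all lie in $B_{\lfloor\eps\sqrt t\rfloor}$ is bounded away from $0$ as $t\to\infty$. On this event the left-hand side is at most $C_1\eps^2t$, with $C_1$ independent of $\eps$. Hence $c=0$. So from each point of $A$ the walk returns to $A$ almost surely, and hence infinitely often. The same holds from any starting point, since every point can be reached from $A$.
\end{proof}

\subsection{Proof of Theorem \ref{ext}}

Work either with WAP modules or with unitary modules. Call a normal subgroup $L$ of $G$ \emph{negligible} if $\overline{H^1}(G,V)=0$ whenever $V^L=0$. The trivial subgroup is negligible.

\begin{lem}\label{negl}
The union of a chain of negligible subgroups is negligible. If $L\subset L'$ are normal, $L$ is torsion and negligible in $G$, and $L'/L$ is negligible in $G/L$, then $L'$ is negligible in $G$.
\end{lem}
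\begin{proof}
Let $L=\bigcup L_i$ and $V^L=0$. By (A), for $v\in V$ and $\eps>0$, some convex combination $v'$ of points of $Lv$ has norm at most $\eps$. For large $i$ we have $P_{L_i}v=P_{L_i}v'$. Thus $P_{L_i}\to0$ strongly. Any cocycle $b$ is then the limit of the cocycles $(1-P_{L_i})b$, which are almost coboundaries.

For the second statement, let $V^{L'}=0$ and write $V=V^L\oplus\ker P_L$. The second summand has no reduced cohomology. A cocycle in $V^L$ restricts to a homomorphism on the torsion group $L$. So it vanishes on $L$ and factors through $G/L$, where it is an almost coboundary.
\end{proof}

By Zorn's lemma, there is a maximal negligible subgroup $L\subset N$. If $L\ne N$, apply in $G/L$ either Proposition \ref{deg1} (degree $\le1$, WAP modules), or Lemma \ref{deg2} and Proposition \ref{crit} (degree $\le2$, unitary modules). With Lemma \ref{negl}, this contradicts maximality. So $N$ is negligible. By (C) and Lemma \ref{negl}, $G$ is negligible in itself, which is the assertion.\qed

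\section{Wreath products and linear groups}

The following is the $\ell^r$-version of the example of \cite{BZ}.

\begin{prop}\label{lr}
Let $F$ be a nontrivial finite group. Then $F\wr\Z^k$ fails Property $\WAPAP$ if $k\ge2$, and fails Property $\HFD$ if $k\ge3$.
\end{prop}
\begin{proof}
Choose a finite-dimensional orthogonal $F$-module $E$, with $e\in E$ and $a\in F$ such that $ae\ne e$. The wreath product acts on functions $\Z^k\to E$ by translations and by pointwise action of the lamps. Let $1<r<k$, with $r=2$ if $k\ge3$, and let $V=\ell^r(\Z^k,E)$. This module is reflexive. We have $V^{\ap}=0$, since translates of a vector tend weakly to $0$.

Let $f$ be the constant function $e$. Then $b(g)=f-gf$ is a cocycle in $V$ that vanishes on $\Z^k$. If $b$ were the limit of the coboundaries of vectors $v_n$, then $\|\nabla v_n\|_r\to0$. The Sobolev inequality $\|v\|_{kr/(k-r)}\le C\|\nabla v\|_r$ would give $v_n(0)\to0$. But $v_n(0)-av_n(0)\to e-ae\ne0$.
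\end{proof}

\begin{proof}[Proof of Corollary \ref{lamp}]
If $G/N\simeq\Z^d$, then $\log|K(n)|\le|B_n|\log|K|=O(n^d)$ for every finite normal subgroup $K$ of $N$. The hypothesis on $N$ passes to quotients, so $(G,N)$ has degree $\le d$. Apply Theorem \ref{ext} and Proposition \ref{lr}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{linear}]
If $d=0$, a finitely generated subgroup is finite or is linear over a number field, and \cite[\S8]{CT} applies. Now let $\K$ have characteristic $p>0$, with $d\in\{1,2\}$. By the theorems of Tits and Mal'cev--Kolchin, a finitely generated amenable subgroup of $\GL_m(\K)$ has a normal subgroup $G$ of finite index that is triangular over $\overline{\K}$. The unipotent elements of $G$ form a nilpotent torsion group $N$, and $G/N$ is abelian.

Fix $z\in N$. Let $R_n$ be the $\F_p$-span of the products of at most $n$ entries of matrices in $S\cup\{z\}$. By Noether normalization, $\dim R_n=O(n^d)$. The unitriangular matrices whose $(i,j)$-entry lies in $R_{(j-i)(2n+1)}$ for $i<j$ form a group of order $\exp(O(n^d))$. This group contains $gzg^{-1}$ for $|g|\le n$. Every nontrivial quotient of $N$ has a nontrivial finite central subgroup, generated by the image of some $z$. So $(G,N)$ has degree $\le d$. We conclude by Theorem \ref{ext}, Lemma \ref{index} and Theorem \ref{apfd}.

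Conversely, $\Z\wr\Z$ embeds in $\GL_2(\Q(x))$ and fails Property $\HFD$ \cite{Sh}. The group $\F_p\wr\Z^k$ embeds in $\GL_2(\F_p(x_1,\dots,x_k))$, and Proposition \ref{lr} applies to it.
\end{proof}

\section{Proof of Theorem \ref{liou}}

Take $G=G_p$, $N=R$ and $K=\F_p\subset R$, and view $Q=\Z^6$ as a group of units of $R$. Then $K_T$ is the linear span of $T$, and $L=R$.

\subsection{The Poisson boundary}

We recall why it is nontrivial. Let one step consist of a uniform element of $K$, a step of the lazy simple walk on $Q$, and another uniform element of $K$. Given the trajectory $X_0,\dots,X_t$ in $Q$, the $R$-coordinate at time $t$ is uniform on the span of the $X_k$. Units $\prod_ix_i^{a_i}(1+x_i)^{b_i}$ with distinct triples $(a_1,a_2,a_3)$ are linearly independent, as their lowest-order terms at the origin show. The projected walk on $\Z^3$ is transient, so its expected range grows linearly. Hence the entropy grows linearly, and the boundary is nontrivial \cite{KV}.

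\subsection{Supports of linear forms}

Put $m=(p-1)/2$.

\begin{lem}\label{support}
There is $c>0$ such that the following holds for all large $p$. If $\chi$ is a linear form on $\F_p[x^{\pm1},(1+x)^{-1}]$ with $\chi(1)\ne0$, then $\chi(x^i(1+x)^j)\ne0$ for at least $cp^{3/2}$ pairs $(i,j)\in[-m,m]^2$.
\end{lem}
\begin{proof}
Consider the rows $r_j(i)=\chi(x^i(1+x)^j)$. They satisfy
\[r_{j+l}(i)=\sum_{h=0}^l\binom lhr_j(i+h).\]
As $r_0(0)\ne0$, each row with $-m/2\le j\le0$ is nonzero somewhere in $[0,m/2]$. Put $k=\lfloor\sqrt m/2\rfloor$. Among these rows choose $\lfloor m/(4k)\rfloor$ disjoint blocks of $2k$ consecutive rows. It suffices to find $k^2/2$ nonzero entries, with $|i|\le m$, in each block.

This is clear if each of the first $k$ rows of the block has at least $k$ such entries. Otherwise one of them, $r_j$, has fewer. Then $r_j$ vanishes on some intervals $[i_0-k,i_0-1]\subset[-m,-1]$ and $[i_1+1,i_1+k]\subset(m/2,m]$. The polynomial $\Pi(z)=\sum_{i=i_0}^{i_1}r_j(i)z^{i_1-i}$ is nonzero. For $0\le l\le k$, the coefficients of $(1+z)^l\Pi(z)$ are the $r_{j+l}(i)$ with $i_0-l\le i\le i_1$, and its degree is less than $p$.

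A nonzero polynomial $\sum_ec_ez^e$ of degree less than $p$ that is divisible by $(1+z)^l$ has more than $l$ terms. Indeed, $\sum_e(-1)^ec_ee^h=0$ for $0\le h<l$, and the exponents $e$ are distinct modulo $p$, so Vandermonde's determinant applies. The block thus has at least $\sum_{l=0}^k(l+1)\ge k^2/2$ nonzero entries.
\end{proof}

\subsection{Recurrence}

Fix $p$ so large that the lemma holds and $(cp^{3/2})^3\ge D:=2p^4$. By Proposition \ref{crit}, Lemma \ref{negl} and (C), it remains to show that every separated set $A$ is recurrent. After a translation we have $1\in A$. Then there is a linear form $\chi$ on $R$ with $\chi(1)\ne0$ that vanishes on $Q\smallsetminus A$.

Apply Lemma \ref{support} to the three variables in turn. It shows that a linear form on $R$ that is nonzero at $1$ is nonzero at $D$ or more points of $[-m,m]^6\subset Q$. If $\chi(q)\ne0$ and $j\ge0$, then $r\mapsto\chi(qr^{p^j})$ is such a form. So, in additive notation, there are $D$ vectors $t\in[-m,m]^6$ with $\chi(q+p^jt)\ne0$.

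Start from $0$ and use this for $j=k-1,\dots,0$. We obtain a set $A_k\subset A$ of $D^k$ points $\sum_{j<k}p^jt_j$, all of sup-norm less than $p^k/2$. They are distinct, by uniqueness of expansions in base $p$ with digits in $[-m,m]$. The cubes of side $p^j$ centred on $p^j\Z^6$ tile $\Z^6$, and each contains at most $D^j$ points of $A_k$.

The Green function of the walk satisfies $\mathsf G(y)\asymp(1+\|y\|_\infty)^{-4}$ \cite[\S4.3]{LL}. Put $\mathsf G_k(y)=\sum_{a\in A_k}\mathsf G(a-y)$. With constants independent of $k$, we get
\[\max_{A_k}\mathsf G_k\lesssim\sum_{j=0}^kD^jp^{-4j}\lesssim2^k,\qquad\mathsf G_k(y)\gtrsim D^kp^{-4k}=2^k\quad\text{if }\|y\|_\infty\le p^k.\]
By the strong Markov property, the walk started at $y$ hits $A_k$ with probability at least $\mathsf G_k(y)/\max_{A_k}\mathsf G_k$. So the probability of hitting $A$ is bounded below, uniformly in the starting point. By L\'evy's zero-one law, $A$ is recurrent.\qed

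\end{document}
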